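\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\X}{{\mathsf X}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\orb}{{\rm orb}}
\newcommand{\res}{{\rm res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Instanton counting on $\C^2/\Z_p$ and on its resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the $K$-theoretic $U(N)$ Nekrasov partition functions of the orbifold $\C^2/\Z_p$ and of its minimal resolution. We show that they coincide under an explicit inequality between the number of flavors and the first Chern class. For $2N$ flavors we prove the conjecture of Ito, Maruyoshi and Okuda for all $p$ and $N$, in $K$-theory, and in a larger range of Chern classes than predicted. The proof follows, on the level of characters, the fusion of currents in quantum toroidal algebras.
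\end{abstract}

\keywords{Nekrasov partition function, ALE space, fused currents, wall-crossing}

\maketitle

\section{Introduction}
The instanton partition function of a $U(N)$ gauge theory on an ALE space of type $A_{p-1}$ has two standard definitions. On the orbifold $\C^2/\Z_p$ it is a sum $Z^\orb$ over $N$-tuples of colored Young diagrams, see \cite{FMP}. On the minimal resolution, which is covered by $p$ copies of $\C^2$, it is a sum $Z^\res$ over magnetic fluxes of products of $p$ partition functions on $\C^2$, see \cite{BMTY}, \cite{BPSS}. These are localization formulas on quiver varieties with different stability conditions, cf.\ \cite{Nak}, and it is natural to ask how they are related.

Ito, Maruyoshi and Okuda \cite{IMO} found that for $2N$ flavors the two answers are in general different. Let $c_1,\dots,c_{p-1}$ be the components of the first Chern class and $z$ the instanton parameter. They conjectured that, in equivariant cohomology,
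\begin{align*}
Z^\res_c&=Z^\orb_c &&\text{if all } c_r\geq 0,\\
Z^\res_c&=(1-(-1)^Nz)^{\nu}\,\tilde Z^\orb_c &&\text{if all } c_r\leq 0,
\end{align*}
where $\nu$ is explicit and the tilde is a reflection of the parameters. They stated this for $p=2,3$ on the basis of low order computations. The case $p=2$ was proved by Ohkawa \cite{O2} with the wall-crossing theory of Mochizuki. As far as we know, the conjecture was open for $p\geq3$, and its $K$-theoretic version was open for all $p\geq 2$. In this paper we prove both, for all $p$ and $N$, see Theorem \ref{2N thm} and Corollary \ref{IMO cor}.

We derive these results from a general comparison, Theorem \ref{main thm}, which allows Chern--Simons terms and flavors of arbitrary holonomy. It also enlarges the range of the conjecture. The first relation holds whenever $c\cdot\alpha\geq-1$ for all positive roots $\alpha$ of $A_{p-1}$, and the second one whenever $c\cdot\alpha\leq 1$ for all of them. For $N=1$ these ranges are exact, see Proposition \ref{sharp prop}. We do not give a closed relation for the remaining $c$.

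\medskip

Our method comes from the work of Feigin, Jimbo and Mukhin \cite{FJM}. They present quantum toroidal $\gl_2$ as an extension of two commuting quantum toroidal $\gl_1$ algebras. The two subalgebras are generated by fused currents, pictured as horizontal and vertical dominoes, and the extension is made by fused currents $X^\pm_i(z)$, pictured as staircases. The parameters of the subalgebras are those of the two charts of the resolution of $\C^2/\Z_2$. We read this picture as a way to pass from one sum to the other. The dominoes become the instantons in the charts, and each staircase is responsible for one wall between the two stability conditions. For general $p$ we split off one chart at a time, as in the branching from $\gl_p$ to $\gl_1\oplus\gl_{p-1}$ of \cite{FJMM}, and the staircases become ribbons. We need the fusion only on the level of characters, so no representation theory or geometry enters the proofs.

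\medskip

Several ingredients have known counterparts. Lemma \ref{flop lem} is the invariance of Euler characteristics under the flop of the cotangent bundle of a Grassmannian, and its degree bound is a window condition in the sense of \cite{T}, \cite{HL}. Fixed points on the resolution were matched with cores and quotients of partitions in \cite{Nag}. Factorization for large cores, as in Lemma \ref{limit lem}, appears in \cite{FJMM} and for wreath Macdonald polynomials, see \cite{OS}. Proposition \ref{dual prop} is a $K$-theoretic form of the result of \cite{O1}, and we prove it with the usual contour integral, for which see \cite{FML}.

\medskip

The text is arranged as follows. Section \ref{plane sec} contains the facts we need about $\C^2$. In Section \ref{orb sec} we define the orbifold sums and study reflections and fusion. In Section \ref{res sec} we define the sums on the resolution and state the comparison theorem. Section \ref{2N sec} treats $2N$ flavors. The two longer proofs are given in the Appendices, Sections \ref{app main sec} and \ref{app dual sec}.

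\section{Partition functions on $\C^2$}\label{plane sec}
Let $q_1,q_2,u_1,\dots,u_N$ be independent variables. We set
$$\hbar=q_1q_2,\qquad P=(1-q_1)(1-q_2).$$
A character is a Laurent polynomial $X=\sum_x m_x x$ in these variables, where $x$ runs over monomials and $m_x\in\Z$. It is effective if all $m_x\geq0$, and then we treat it as a multiset of monomials. We write $X^*=\sum m_xx^{-1}$, $\rk X=\sum m_x$, and
$$\det X=\prod x^{m_x},\qquad \Exp X=\prod(1-x)^{-m_x},\qquad \varphi(X)=\prod\varphi(x)^{m_x}.$$
Here $\Exp X$ requires that $X$ has no constant term, and $\varphi$ is a Laurent polynomial in one variable. We say that $\varphi$ has width $d$ if all its exponents lie in $[-d,d]$.

\subsection{Definition and basic properties}
Let $W=\sum_a u_a$. For a character $V$ set
\begin{align*}
S(V)&=W-PV,\\
\mathcal T(V)&=WV^*+\hbar VW^*-PVV^*=\hbar\,\frac{WW^*-S(V)S(V)^*}{P}.
\end{align*}
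Since $\hbar P^*=P$, we have
\begin{align}\label{T add}
\mathcal T(V+X)=\mathcal T(V)+S(V)X^*+\hbar XS(V)^*-PXX^*.
\end{align}
For an $N$-tuple $\lambda$ of Young diagrams, we identify the box $(i,j)$ of $\lambda^a$ with the monomial $u_aq_1^{i-1}q_2^{j-1}$, and denote the sum of all boxes by $V_\lambda$. Then $S(V_\lambda)$ is the sum of the addable boxes minus $\hbar$ times the sum of the removable boxes. The character $\mathcal T(V_\lambda)$ is effective and has no constant term, see \cite[Theorem 2.11]{NY}. The Nekrasov function is
$$Z(u;q_1,q_2;\varphi\,|z)=\sum_\lambda z^{|\lambda|}\varphi(V_\lambda)\Exp\mathcal T(V_\lambda).$$
It is symmetric in $q_1,q_2$. The zeros of $\varphi$ are the masses of the flavors, and a monomial factor of $\varphi$ is a Chern--Simons term. We set $\tilde\varphi(x)=\varphi(\hbar^{-1}x^{-1})$.

\begin{prop}\label{dual prop}
Let $\varphi(x)=\sum_{e=-N}^Nf_ex^e$. Then
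$$Z(u;q_1,q_2;\varphi\,|z)=U(\det W;q_1,q_2)\,Z(u^{-1};q_1,q_2;\tilde\varphi\,|z),$$
where
\begin{gather*}
U(\det W;q_1,q_2)=\exp\sum_{k\geq1}\frac{z^k}{k}\,\frac{(1-\hbar^k)(\kappa_\infty^k-\kappa_0^k)}{(1-q_1^k)(1-q_2^k)},\\
\kappa_0=(-1)^Nf_{-N}(\det W)^{-1},\qquad \kappa_\infty=(-1)^Nf_N\hbar^{-N}\det W.
\end{gather*}
\end{prop}
The proof is given in Section \ref{app dual sec}.

\subsection{Maya diagrams}
A Maya diagram is a sequence $\xi=(\xi_l)_{l\in\Z}$ of zeros and ones with $\xi_l=0$ for $l\ll0$ and $\xi_l=1$ for $l\gg0$. Let $h_\xi(l)$ be the number of $l'\geq l$ with $\xi_{l'}=0$. The charge of $\xi$ is the value of $l+h_\xi(l)$ for $l\ll0$. The vacuum of charge $I$ has $\xi_l=1$ exactly for $l\geq I$. Set
\begin{align}\label{S Maya}
x_l=q_1^l\hbar^{h_\xi(l)},\qquad S(\xi;q_1)=\sum_l(\xi_l-\xi_{l-1})x_l.
\end{align}
Summation by parts gives, for large $L$,
\begin{align}\label{Abel}
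S(\xi;q_1)=x_L+\sum_{l<L,\ \xi_l=1}(x_l-x_{l+1})=x_{-L}-\sum_{l\geq-L,\ \xi_l=0}(x_l-x_{l+1}).
\end{align}
Maya diagrams of charge $I$ are in bijection with Young diagrams $\lambda$. The vacuum corresponds to the empty diagram, and changing $(\xi_{l-1},\xi_l)$ from $(0,1)$ to $(1,0)$ adds the box $x_l$. By \eqref{Abel} this move changes $S(\xi;q_1)$ by $-Px_l$. Hence $S(\xi;q_1)=q_1^I-PV_\lambda$, where the corner box of $\lambda$ is $q_1^I$.

\section{Partition functions on $\C^2/\Z_p$}\label{orb sec}
We fix $p\geq1$ and integers $I_1,\dots,I_N$. Let
$$\Lambda=\Z[t^{\pm1},\hbar^{\pm1},u_1^{\pm1},\dots,u_N^{\pm1}],\qquad \Lambda_p=\Lambda[q_1]/(q_1^p-t),\qquad q_2=\hbar/q_1.$$
We write elements of $\Lambda_p$, and of its field of fractions, as $X=\sum_{i=0}^{p-1}X_iq_1^i$ with $X_i$ in $\Lambda$, respectively in its field of fractions. For $j\in\Z$ with residue $i$ modulo $p$, we call $X^{[j]}=X_iq_1^i$ the part of color $j$. We set
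$$\dim X=(\rk X_0,\dots,\rk X_{p-1})\in\Z^p,\qquad \la X,Y\ra=(XY^*/P)_0.$$

Let $\alpha_0,\dots,\alpha_{p-1}$ be the standard basis of $\Z^p$, $\delta=\sum\alpha_i$, and let the dot denote the standard scalar product. By positive roots we mean the vectors $\alpha=\alpha_{r+1}+\dots+\alpha_s$, $0\leq r<s\leq p-1$.

\subsection{Definition and basic properties}
In this section and the next two, $W=\sum_au_aq_1^{I_a}$ in the formulas for $S(V)$ and $\mathcal T(V)$. For $V\in\Lambda_p$ set $T(V)=\mathcal T(V)_0$. Then
\begin{align}\label{TV pairing}
T(V)=\hbar\la W,W\ra-\hbar\la S(V),S(V)\ra,\qquad V_i=\la W-S(V),q_1^i\ra.
\end{align}
If $\dim V=v$ and $\dim W=w$, then $c=\dim S(V)$ has components $c_i=w_i-2v_i+v_{i-1}+v_{i+1}$, with indices modulo $p$. We call $c$ the sector of $v$. It determines $v$ modulo $\Z\delta$, and $c\cdot\delta=N$. We also have
\begin{align}\label{rank T}
\rk T(V)=2w\cdot v-\sum_i(v_i-v_{i+1})^2.
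\end{align}

Let $\M$ be the set of tuples $\xi=(\xi^1,\dots,\xi^N)$ of Maya diagrams with charges $I_1,\dots,I_N$. Set $S(\xi)=\sum_au_aS(\xi^a;q_1)$, and let $V(\xi)=(W-S(\xi))/P$ be the sum of the boxes. The set $\M_v=\{\xi\in\M:\dim V(\xi)=v\}$ is finite.

Let $\varphi_0,\dots,\varphi_{p-1}$ be Laurent polynomials over a field containing $\Lambda$, and write $\varphi(V)=\prod_i\varphi_i(V_i)$. The orbifold sum is
$$Z^\orb_v=\sum_{\xi\in\M_v}\varphi(V(\xi))\Exp T(V(\xi)).$$

\subsection{Reflections}
Until the end of Section \ref{orb sec}, $p\geq2$. For $j\in\Z$, let $s_j$ be the involution of $\M$ which exchanges $\xi^a_{l-1}$ and $\xi^a_l$ for all $a$ and all $l\equiv j\pmod p$. Define $R_j:\Lambda_p\to\Lambda_p$ by
$$R_j(V)=V+\hbar^{-1}S(V)^{[j]}.$$

The pairs $(l-1,l)$ with $l\equiv j$ are disjoint, so boxes of color $j$ are added and removed independently of each other. Thus $\M$ splits into classes of tuples which differ only by such boxes. Let $V^\circ$ be the character of the smallest tuple in a class, and $A$ the set of its addable boxes of color $j$. The members of the class are $V^\circ+D$, $D\subset A$.

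\begin{lem}\label{class lem}
The involution $s_j$ sends $V^\circ+D$ to $V^\circ+A-D$. We have
\begin{gather*}
S(V^\circ+D)^{[j]}=A-(1+\hbar)D,\qquad R_j(V^\circ+A-D)=V^\circ+\hbar^{-1}D,\\
T(V^\circ+D)=T(V^\circ)+(A-D)D^*+\hbar D(A-D)^*.
\end{gather*}
\end{lem}
\begin{proof}
The first statement is the definition of $s_j$. The formulas follow from $S(V^\circ)^{[j]}=A$, $P_0=1+\hbar$, and \eqref{T add}, where $P_0$ is the color zero part of $P$.
\end{proof}

For a finite set of variables $A$ and a Laurent polynomial $g$, define
\begin{align*}
G_k^+(g)&=\sum_{D\subset A,\ |D|=k}g(D)\Exp\big((A-D)D^*+\hbar D(A-D)^*\big),\\
G_k^-(g)&=\sum_{D\subset A,\ |D|=k}g(\hbar^{-1}D)\Exp\big(\hbar(A-D)D^*+D(A-D)^*\big).
\end{align*}

\begin{lem}\label{flop lem}
If $g$ has width $|A|-2k+1$, or if $g$ is constant, then $G_k^+(g)=G_k^-(g)$. In particular, $G^+_k(1)=G^+_{|A|-k}(1)$.
\end{lem}
\begin{proof}
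Let $F(x)=\prod_{y\in A}(1-y/x)^{-1}(1-\hbar x/y)^{-1}$. Consider two functionals on Laurent polynomials,
$$\ell^+(f)=\sum_{y\in A}\Res_{x=y}f(x)F(x)\frac{dx}{x},\qquad \ell^-(f)=-\sum_{y\in A}\Res_{x=y/\hbar}f(x)F(x)\frac{dx}{x}.$$
The function $F$ has zeros of order $|A|$ at $0$ and $\infty$. Hence $\ell^+(f)=\ell^-(f)$ if $f$ has width $|A|-1$. Set
$$K(x_1,\dots,x_k)=(1-\hbar)^k\prod_{i}g(x_i)\prod_{i\neq l}(1-x_i/x_l)(1-\hbar x_i/x_l).$$
Since $K$ vanishes at $x_i=x_l$, evaluation of the residues gives $(\ell^\pm)^{\otimes k}K=k!\,G_k^\pm(g)$. If $g$ has width $|A|-2k+1$, then $K$ has width $|A|-1$ in each variable. This proves the first case.

For $g=1$ the first case covers $2k\leq|A|$. The other $k$ and the last claim follow from $G^-_k(1)=G^+_{|A|-k}(1)$, which is the substitution $D\mapsto A-D$.
\end{proof}

\subsection{Fusion}
We use primes for the objects attached to $p-1$ and $t'=t/\hbar$, with the same $\hbar$. Thus $\Lambda'_{p-1}=\Lambda[q_1']$ with $(q_1')^{p-1}=t'$. Set
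$$t_r=t\hbar^{-r},\qquad Q_r=(1-t_r)(1-\hbar/t_r).$$
We equip $\Lambda\oplus\Lambda'_{p-1}$ with the pairing
$$\la(X,X'),(Y,Y')\ra=XY^*/Q_0+\la X',Y'\ra'.$$
For $m\geq0$ let $k_m(l)=\lceil(l-m)/p\rceil$. Define a $\Lambda$-linear map $\Phi_m:\Lambda_p\to\Lambda\oplus\Lambda'_{p-1}$ by
$$\Phi_m(q_1^l)=\big(t^{k_m(l)},\ \hbar^{k_m(l)}(q_1')^{l-k_m(l)}\big),\qquad l\in\Z.$$
It is well defined because $\hbar(q_1')^{p-1}=t$. Its second component fuses the colors $m$ and $m+1$ into one.

\begin{lem}\label{isom lem}
The maps $\Phi_m$ preserve the pairings.
\end{lem}
\begin{proof}
The element $\Phi_m(q_1^mX)$ is obtained from $\Phi_0(X)$ by multiplying the second component by $(q_1')^m$. So we may assume $m=0$. On the basis $q_1,\dots,q_1^p$ we have $\Phi_0(q_1^i)=(t,\hbar(q_1')^{i-1})$, and the claim becomes
\begin{align}\label{isom eq}
\la q_1^l,1\ra=Q_0^{-1}+\la(q_1')^l,1\ra',\qquad |l|\leq p-1.
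\end{align}
We use the identities
\begin{align}\label{partial}
\frac{1-\hbar}{P}=\frac1{1-q_1}-\frac1{1-q_1/\hbar},\qquad \Big(\frac{q_1^l}{1-q_1}\Big)_0=\frac{t^{\lceil l/p\rceil}}{1-t}.
\end{align}
Together with the second one for $q_1/\hbar$ in place of $q_1$, they give
$$(1-\hbar)\la q_1^l,1\ra=\begin{cases}\dfrac{t}{1-t}-\dfrac{\hbar^lt_p}{1-t_p},&0\leq l\leq p,\\[10pt] \dfrac{1}{1-t}-\dfrac{\hbar^l}{1-t_p},&-p\leq l\leq0.\end{cases}$$
Passing to the primed data replaces $t$ by $t'$ and does not change $t_p$. In both cases the difference is $(1-t)^{-1}-(1-t')^{-1}=(1-\hbar)/Q_0$.
\end{proof}

Let $B_m=R_1R_2\cdots R_m$, with $B_0$ the identity. Write $m+1=M(p-1)+s$ with $M\geq0$ and $1\leq s\leq p-1$, and set
$$\beta_m=M\delta+\alpha_1+\dots+\alpha_s,\qquad \X_m=\sum_{l=1}^{Mp+s}q_1^l\,\hbar^{-\lfloor(l-1)/p\rfloor}.$$
The character $\X_m$ is a ribbon with $\dim\X_m=\beta_m$, see Figure \ref{pic}. For $p=2$ it is the staircase which pictures the fused current $X^+_{-M}(z)$ of \cite{FJM}.

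\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \x/\y/\c in {1/0/1,2/0/0,2/1/1,3/1/0,3/2/1}
{\draw[thick] (\x,\y) rectangle ++(1,1); \node at (\x+0.5,\y+0.5) {$\c$};}
\node at (2.5,-0.8) {$p=2$, $m=2$};
\foreach \x/\y/\c in {8/0/1,9/0/2,10/0/0,10/1/1,11/1/2}
{\draw[thick] (\x,\y) rectangle ++(1,1); \node at (\x+0.5,\y+0.5) {$\c$};}
\node at (10,-0.8) {$p=3$, $m=3$};
\end{tikzpicture}
\caption{Ribbons $\X_m$. The labels are the colors.}\label{pic}
\end{figure}

\begin{lem}\label{ribbon lem}
For $V\in\Lambda_p$ and $y\in\Lambda$ we have
\begin{enumerate}
\item $\Phi_0(S(B_mV))=\Phi_m(S(V))$ and $T(B_mV)=T(V)$;
\item $B_m(V+yq_1^{m+1})=B_mV+y\X_m$;
\item $\rk S(V)^{[m+1]}=\dim S(B_mV)\cdot\beta_m$.
\end{enumerate}
\end{lem}
\begin{proof}
From $k_m(m)=0$ and $k_m(m+1)=k_m(m+2)=1$ we obtain
\begin{align}\label{Phi P}
\Phi_m(Pq_1^{m+1})=\big(\hbar(t-1),\ \hbar(q_1')^m(\hbar-q_1')\big).
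\end{align}
It follows that $\Phi_m(q_1^{m+1}-\hbar^{-1}Pq_1^{m+1})=(1,(q_1')^{m+1})=\Phi_{m+1}(q_1^{m+1})$. On the other colors $\Phi_m$ and $\Phi_{m+1}$ agree. Therefore $\Phi_m(S(R_{m+1}V))=\Phi_{m+1}(S(V))$, and the first formula of (1) follows by iteration. The second one follows from it by \eqref{TV pairing} and Lemma \ref{isom lem}.

The map $B_m$ is affine over $\Lambda$, so (2) holds with some $Y\in\Lambda_p$ in place of $\X_m$. By (1), $\Phi_0(PY)=\Phi_m(Pq_1^{m+1})$. Hence $Y_i=\la PY,q_1^i\ra$ is the pairing of \eqref{Phi P} with $\Phi_0(q_1^i)$. Using \eqref{partial} for the primed data, we find
\begin{align*}
Y_0&=\frac{t}{1-t'}-\Big(\frac{\hbar(q_1')^{m+1}}{1-q_1'}\Big)_0=t\,\frac{1-(t')^M}{1-t'},\\
Y_i&=\frac{1}{1-t'}-\Big(\frac{(q_1')^{m+2-i}}{1-q_1'}\Big)_0=\frac{1-(t')^{\beta_m\cdot\alpha_i}}{1-t'},\qquad 1\leq i\leq p-1.
\end{align*}
These are the components of $\X_m$.

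Finally, $\la S(V),Pq_1^{m+1}\ra=\la S(B_mV),P\X_m\ra$ by Lemma \ref{isom lem}. Since $\la X,PY\ra=\hbar^{-1}(XY^*)_0$, taking ranks gives (3).
\end{proof}

We split a Maya diagram $\xi$ into two: $\eta$ consists of the entries $\eta_k=\xi_{pk}$, and $\zeta$ consists of the remaining ones, $\zeta_{l-k_0(l)}=\xi_l$ for $l\not\equiv0\pmod p$. The charges of $\eta$ and $\zeta$ add up to the charge of $\xi$. Let $\xi^{(m)}=s_m\cdots s_1\xi$. By induction on $m$,
\begin{align}\label{xi m}
\xi^{(m)}_l=\begin{cases}\eta_{k_m(l)},&l\equiv m\pmod p,\\ \zeta_{l-k_m(l)},&l\not\equiv m\pmod p.\end{cases}
\end{align}
The next lemma plays the role of the commutativity of the two fused subalgebras.

\begin{lem}\label{limit lem}
Let $n$ be the charge of $\eta$. For all sufficiently large $m$,
$$\Phi_m\big(S(\xi^{(m)};q_1)\big)=\big(S(\eta;t),\ \hbar^nS(\zeta;q_1')\big).$$
\end{lem}
\begin{proof}
Call a position $l$ special if $l\equiv m\pmod p$. Write $k=k_m(l)$ and $k'=l-k$. When $l$ increases by one from a special position, $k$ increases by one; otherwise $k'$ does. By \eqref{xi m}, $h_{\xi^{(m)}}(l)=h_\eta(k)+h_\zeta(k')$. So for the monomials \eqref{S Maya} of $\xi^{(m)}$ we have
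$$\Phi_m(x_l)=\big(t^k\hbar^{h_\eta(k)}\cdot\hbar^{h_\zeta(k')},\ \ \hbar^{k+h_\eta(k)}\cdot(q_1')^{k'}\hbar^{h_\zeta(k')}\big).$$
Choose $K$ such that $\eta_k=0$ for $k<-K$ and $\zeta_{k'}=1$ for $k'>K$. The special ones of $\xi^{(m)}$ occur at $l\geq m-pK$. The non-special zeros occur at $l\leq(p(K+1)-m)/(p-1)$. Hence for large $m$ all special ones lie to the right of all non-special zeros.

For the first component we use the first formula in \eqref{Abel}. A non-special one changes neither $k$ nor the heights, so it contributes zero. At a special one, and at $l=L$, we have $h_\zeta(k')=0$. What remains is the same formula for $S(\eta;t)$.

For the second component we use the second formula in \eqref{Abel}. A special zero changes neither $k'$ nor $k+h_\eta(k)$, so it contributes zero. At a non-special zero, and at $l=-L$, we have $k+h_\eta(k)=n$. What remains is $\hbar^nS(\zeta;q_1')$.
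\end{proof}

\section{Partition functions on the resolution}\label{res sec}
\subsection{Definition}
The resolution has charts $r=0,\dots,p-1$ with weights
$$t_r=q_1^{p-r}q_2^{-r},\qquad \hbar/t_r=q_1^{r+1-p}q_2^{r+1}.$$
We index the sum on the resolution by the same set $\M$. For $\xi\in\M$ consider the Maya diagrams $\eta^{a,r}=(\xi^a_{r+pk})_{k\in\Z}$. Their charges $n^a_r$ are the fluxes. They are arbitrary integers with $\sum_rn^a_r=I_a$. By \eqref{S Maya}, the sector of $\xi$ is given by
\begin{align}\label{sector}
c_r=\bar n_{r-1}-\bar n_r\quad(1\leq r\leq p-1),\qquad \bar n_r=\sum_an^a_r.
\end{align}
Set
$$S^{(r)}=\sum_au_a\hbar^{n^a_0+\dots+n^a_{r-1}}S(\eta^{a,r};t_r).$$
Let $e_i^{(r)}=\hbar^i$ for $0\leq i\leq r$ and $e_i^{(r)}=t$ for $r<i\leq p-1$. In parallel with \eqref{TV pairing}, define
\begin{align*}
T^\res(\xi)&=\hbar\la W,W\ra-\hbar\sum_{r=0}^{p-1}\frac{S^{(r)}S^{(r)*}}{Q_r},\\
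V_i^\res(\xi)&=\la W,q_1^i\ra-\sum_{r=0}^{p-1}\frac{S^{(r)}}{e_i^{(r)}Q_r}.
\end{align*}
We write $V^\res=\sum_iV_i^\res q_1^i$ and set
$$Z_v^\res=\sum_{\xi\in\M_v}\varphi(V^\res(\xi))\Exp T^\res(\xi).$$
The familiar product form of this sum is \eqref{product} below.

\subsection{The comparison}
\begin{thm}\label{main thm}
\begin{enumerate}
\item For $\xi\in\M$, both $V^\res(\xi)$ and $T^\res(\xi)$ are effective characters, and $T^\res(\xi)$ has no constant term. Moreover, $\dim V^\res(\xi)=\dim V(\xi)$ and $\rk T^\res(\xi)=\rk T(V(\xi))$.
\item Let $\varphi_i$ have width $d_i$, let $d=(d_0,\dots,d_{p-1})$, and let $c$ be the sector of $v$. Assume that for every $\beta=M\delta+\alpha$, with $M\geq0$ and $\alpha$ a positive root,
\begin{align}\label{window}
d\cdot\beta=0\qquad\text{or}\qquad d\cdot\beta\leq c\cdot\beta+1.
\end{align}
Then $Z_v^\res=Z_v^\orb$.
\end{enumerate}
\end{thm}
The proof is given in Section \ref{app main sec}.

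\begin{rem}\label{node 0 rem}{\rm
Suppose $d_i=0$ for $i\neq0$. If $d_0=0$, then \eqref{window} holds in every sector. If $0<d_0\leq N$, then it says that $c\cdot\alpha\geq d_0-N-1$ for all positive roots $\alpha$.}\qed
\end{rem}

\section{The theory with $2N$ flavors}\label{2N sec}
In this section $\varphi_0=\varphi$ has width $N$, and $\varphi_i=1$ for $i\neq0$.

\subsection{The relations in $K$-theory}
For a sector $c$, let $Z_c^\orb=\sum z^{v_0}Z_v^\orb$ and $Z_c^\res=\sum z^{v_0}Z_v^\res$, where $v$ runs over the sector. For fluxes $n=(n^a_r)$ set
\begin{gather*}
u_a^{(r)}=u_a\hbar^{n_0^a+\dots+n_{r-1}^a}\,t_r^{n_r^a},\qquad W^{(r)}=\sum_au_a^{(r)},\\
L_n=(W/P)_0-\sum_r\frac{W^{(r)}}{Q_r},\qquad E_n=\hbar\,(WW^*/P)_0-\hbar\sum_r\frac{W^{(r)}W^{(r)*}}{Q_r}.
\end{gather*}
These are the values of $V_0^\res$ and $T^\res$ when all $\eta^{a,r}$ are vacua. In general $S^{(r)}=W^{(r)}-Q_rV^{(r)}$, where $V^{(r)}$ is the character of an arbitrary $N$-tuple of Young diagrams in the chart $r$. Therefore
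\begin{align}\label{product}
Z_c^\res=\sum_nz^{\rk L_n}\varphi(L_n)\Exp(E_n)\prod_{r=0}^{p-1}Z(u^{(r)};t_r,\hbar/t_r;\varphi\,|z),
\end{align}
where $n$ runs over the fluxes satisfying \eqref{sector}.

The sector determines the numbers $\bar n_r$, hence also $\det W^{(r)}$. So we can set
$$U_c=\prod_{r=0}^{p-1}U(\det W^{(r)};t_r,\hbar/t_r).$$
The Weyl group $S_p$ acts on sectors by permuting the $\bar n_r$. We denote by a tilde the substitution
$$t\mapsto\hbar^p/t,\qquad u_a\mapsto u_a^{-1}\hbar^{-I_a},\qquad \varphi\mapsto\tilde\varphi.$$
It exchanges $q_1$ with $q_2$, replaces $W$ by $W^*$, and keeps the $I_a$.

\begin{thm}\label{2N thm}
\begin{enumerate}
\item The series $Z_c^\orb$ depends only on the $S_p$-orbit of $c$.
\item If $c\cdot\alpha\geq-1$ for all positive roots $\alpha$, then $Z_c^\res=Z_c^\orb$.
\item If $c\cdot\alpha\leq1$ for all positive roots $\alpha$, then $Z_c^\res=U_c\,\tilde Z_c^\orb$.
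\end{enumerate}
\end{thm}
\begin{proof}
For $1\leq j\leq p-1$ the involution $s_j$ exchanges $\bar n_{j-1}$ and $\bar n_j$. The component $V_0$ is constant on each class of Lemma \ref{class lem}. Hence (1) follows class by class from $G_k^+(1)=G_{|A|-k}^+(1)$. Part (2) is Theorem \ref{main thm} and Remark \ref{node 0 rem}.

For (3), let $\tilde n^a_r=n^a_{p-1-r}$, and let $\tilde c$ be the corresponding sector. It lies in the orbit of $c$, and $\tilde c_r=-c_{p-r}$ for $r\neq0$. So it satisfies the assumption of (2), and we have
$$\tilde Z_{\tilde c}^\res=\tilde Z_{\tilde c}^\orb=\tilde Z_c^\orb.$$
We compare \eqref{product} with the same formula for $\tilde Z_{\tilde c}^\res$. The substitution, with fluxes $\tilde n$, gives
$$\tilde t_r=\hbar/t_{p-1-r},\qquad \tilde u_a^{(r)}=1/u_a^{(p-1-r)}.$$
Consequently $\tilde E_{\tilde n}=E_n$ and $\tilde L_{\tilde n}=\hbar^{-1}L_n^*$, so that $\tilde\varphi(\tilde L_{\tilde n})=\varphi(L_n)$. Thus $\tilde Z_{\tilde c}^\res$ is the right hand side of \eqref{product} with $u^{(r)},\varphi$ replaced by $(u^{(r)})^{-1},\tilde\varphi$ in each of the $p$ factors. Proposition \ref{dual prop} now gives $Z_c^\res=U_c\tilde Z_{\tilde c}^\res$.
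\end{proof}

\begin{prop}\label{sharp prop}
Let $N=1$, and let $c$ be a non-empty sector. If the assumption of part (2) or (3) of Theorem \ref{2N thm} fails, then for generic $\varphi$ of width $1$ the corresponding identity fails in the lowest order in $z$.
\end{prop}
The proof is given in Section \ref{sharp sec}.

\subsection{The conjecture of Ito, Maruyoshi and Okuda}
Let $0\leq I_a<p$. We set $q_i=e^{-\varrho\ep_i}$, $\ep_+=\ep_1+\ep_2$, $u_aq_1^{I_a}=e^{-\varrho\sigma_a}$, and
$$\varphi(x)=x^{-N}\prod_{f=1}^N(1-e^{-\varrho\mu_f}x)(1-e^{-\varrho(\ep_+-\mu_{N+f})}x).$$
As $\varrho\to0$, a monomial $e^{-\varrho y}$ of $T$ contributes $(\varrho y)^{-1}$, and a monomial $e^{-\varrho y}$ of $V_0$ contributes $\varrho^{2N}\prod_f(y+\mu_f)(y+\ep_+-\mu_{N+f})$. By \eqref{rank T}, the number $2Nv_0-\rk T$ depends only on $c$. After dividing by this power of $\varrho$, the series $Z_c^\orb$ and $Z_c^\res$ have limits, which we denote by $\mathsf Z_c^\orb$ and $\mathsf Z_c^\res$.

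Up to the common factor $z^{\sum_aI_a(p-I_a)/2p}$, these are the functions of \cite[Sections 2, 3]{IMO}, where our $\sigma_a$ and $z$ are called $a_\alpha$ and $q$. For the orbifold this is the definition. For the resolution, the dictionary is as follows.

The fluxes of \cite{IMO} are $k_a^{(r)}=\sum_{s<r}(n_s^a-I_a/p)$, so that $k_a^{(0)}=k_a^{(p)}=0$. The additive forms of $t_r$, $\hbar/t_r$ and $u_a^{(r)}$ are
\begin{gather*}
\ep_1^{(r)}=p\ep_1-r\ep_+,\qquad \ep_2^{(r)}=-\ep_1^{(r+1)},\\
\sigma_a^{(r)}=\sigma_a+k_a^{(r+1)}\ep_1^{(r)}+k_a^{(r)}\ep_2^{(r)},
\end{gather*}
as in \cite{IMO}. Their $\ell$-factors are ratios of double gamma functions, whose Mellin kernels are the terms of $E_n$ and of $L_n^*$ times the masses. So they are the contributions of $E_n$ and $L_n$ above, up to a sign $(-1)^{\rk L_n}$ for each of the $2N$ flavors.

It remains to match the powers of $z$. For one Maya diagram with vacuum $\eta^r$ of charges $n_r$, we have $h_\xi(pk)=\sum_r\max(n_r-k,0)$. The number of boxes of color $0$ is the sum over $k$ of the excess of $h_\xi(pk)$ over its value for the vacuum of charge $I$, where all $n_r\in\{0,1\}$. This number is
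$$\frac12\sum_rn_r(n_r-1)=\frac12\sum_r(k^{(r+1)}-k^{(r)})^2-\frac{I(p-I)}{2p},$$
which is the exponent in \cite{IMO} less the common factor.

\begin{cor}\label{IMO cor}
For all $p\geq2$, $N\geq1$ and all holonomies $I_a$, the following holds. If $c\cdot\alpha\geq-1$ for all positive roots $\alpha$, then $\mathsf Z_c^\res=\mathsf Z_c^\orb$. If $c\cdot\alpha\leq1$ for all positive roots $\alpha$, then
$$\mathsf Z_c^\res(\sigma,\mu;\ep_1,\ep_2)=(1-(-1)^Nz)^\nu\ \mathsf Z_c^\orb(-\sigma,\ep_+-\mu;\ep_2,\ep_1),$$
where
$$\nu=\frac{\ep_+}{p\,\ep_1\ep_2}\Big(2\sum_{a=1}^N\sigma_a+\sum_{f=1}^N(\mu_f-\mu_{N+f})\Big).$$
In particular, the relations proposed in \cite[Section 4]{IMO} are true, and so is the Weyl group invariance of $\mathsf Z_c^\orb$ observed there.
\end{cor}
\begin{proof}
We take the limit in Theorem \ref{2N thm}. The tilde becomes the substitution $\sigma\mapsto-\sigma$, $\mu\mapsto\ep_+-\mu$, $\ep_1\leftrightarrow\ep_2$. The $r$-th factor of $U_c$ tends to $(1-(-1)^Nz)^{\nu_r}$, where
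$$\nu_r=\frac{\ep_+}{\ep_1^{(r)}\ep_2^{(r)}}\Big(2\sum_a\sigma_a^{(r)}+\sum_f(\mu_f-\mu_{N+f})\Big).$$
Since $\ep_1^{(r)}+\ep_2^{(r)}=\ep_+$ and $\ep_2^{(r)}=-\ep_1^{(r+1)}$, the following sums telescope:
$$\sum_r\frac{\ep_+}{\ep_1^{(r)}\ep_2^{(r)}}=\frac{\ep_+}{p\,\ep_1\ep_2},\qquad \sum_r\Big(\frac{k_a^{(r+1)}}{\ep_2^{(r)}}+\frac{k_a^{(r)}}{\ep_1^{(r)}}\Big)=0.$$
Hence $\sum_r\nu_r=\nu$.
\end{proof}

\section{Appendix: Proof of Theorem \ref{main thm}}\label{app main sec}
We use induction on $p$. For $p=1$ we have $V^\res=V$ and $T^\res=T$. Let $p\geq2$. For $\xi\in\M$ and $m\geq0$ set
$$V^{(m)}(\xi)=B_mV(\xi^{(m)}),\qquad T^{(m)}(\xi)=T(V(\xi^{(m)}))=T(V^{(m)}(\xi)).$$
The character $T^{(m)}(\xi)$ is effective and has no constant term, because $\xi^{(m)}\in\M$. Let
$$Z_v^{(m)}=\sum_{\xi\in\M_v}\varphi(V^{(m)}(\xi))\Exp T^{(m)}(\xi).$$
Then $Z_v^{(0)}=Z_v^\orb$.

\subsection{Crossing one wall}
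Write $V(\xi^{(m)})=V^\circ+D$ as in Lemma \ref{class lem}, with $j=m+1$. Put $\bar D=q_1^{-m-1}D\in\Lambda$. We have $V(\xi^{(m+1)})=V^\circ+A-D$ and $B_{m+1}=B_mR_{m+1}$. Lemmas \ref{class lem} and \ref{ribbon lem} give
\begin{align}\label{wall}
V^{(m)}(\xi)=B_mV^\circ+\bar D\,\X_m,\qquad V^{(m+1)}(\xi)=B_mV^\circ+\hbar^{-1}\bar D\,\X_m.
\end{align}
The map $\xi\mapsto\xi^{(m)}$ is a bijection of $\M$, so $B_mV^\circ$ is itself a value of $V^{(m)}$. By induction on $m$ we conclude that $V^{(m)}(\xi)$ is effective and $\dim V^{(m)}(\xi)=\dim V(\xi)$. By \eqref{rank T}, $\rk T^{(m)}(\xi)$ does not depend on $m$. For $\xi\in\M_v$, part (3) of Lemma \ref{ribbon lem} gives
\begin{align}\label{rank A}
|A|-2|D|=c\cdot\beta_m.
\end{align}

\begin{lem}\label{wall lem}
If $\beta_m$ satisfies \eqref{window}, then $Z_v^{(m)}=Z_v^{(m+1)}$.
\end{lem}
\begin{proof}
Group the $\xi\in\M_v$ according to the class of $\xi^{(m)}$. By \eqref{wall}, within one class the condition $\xi\in\M_v$ only fixes $k=|D|$. Let $g(y)=\varphi(y\X_m)$. This is a Laurent polynomial of width $d\cdot\beta_m$.

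By \eqref{wall} and Lemma \ref{class lem}, the class contributes
$$\varphi(B_mV^\circ)\Exp T(V^\circ)\;G_k^\pm(g)$$
to $Z_v^{(m)}$ and $Z_v^{(m+1)}$ respectively. Here $G_k^\pm$ is evaluated on the set $q_1^{-m-1}A$. No denominator vanishes there, since $T^{(m)}$ and $T^{(m+1)}$ have no constant terms. By \eqref{window} and \eqref{rank A}, either $g$ is constant or it has width $|A|-2k+1$. Lemma \ref{flop lem} applies.
\end{proof}

\subsection{The limit}
Split each $\xi^a$ into $\eta^a=\eta^{a,0}$ and $\zeta^a$. We regard $\zeta=(\zeta^a)$ as an element of the primed set $\M'$, with parameters
$$u_a'=u_a\hbar^{n_0^a},\qquad I_a'=I_a-n_0^a.$$
By Lemmas \ref{ribbon lem} and \ref{limit lem}, for large $m$ we have
\begin{align}\label{limit S}
\Phi_0\big(S(V^{(m)}(\xi))\big)=\big(S^{(0)},S'(\zeta)\big).
\end{align}
By \eqref{TV pairing} and Lemma \ref{isom lem}, the characters $V^{(m)}(\xi)$ and $T^{(m)}(\xi)$ therefore stabilize to
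\begin{align*}
V_i^\infty(\xi)&=\la W,q_1^i\ra-\big\la(S^{(0)},S'(\zeta)),\Phi_0(q_1^i)\big\ra,\\
T^\infty(\xi)&=\hbar\la W,W\ra-\hbar\,S^{(0)}S^{(0)*}/Q_0-\hbar\la S'(\zeta),S'(\zeta)\ra'.
\end{align*}
The set $\M_v$ is finite. So under the assumption of part (2), Lemma \ref{wall lem} gives
\begin{align}\label{one step}
Z_v^\orb=\sum_{\xi\in\M_v}\varphi(V^\infty(\xi))\Exp T^\infty(\xi).
\end{align}

\subsection{The induction}
Let $\xi^\circ$ be obtained from $\xi$ by replacing each $\zeta^a$ with the vacuum of the same charge. Write $V'=V'(\zeta)$ and $T'=T'(V')$. Recall that $\Phi_0(1)=(1,1)$ and $\Phi_0(q_1^i)=(t,\hbar(q_1')^{i-1})$ for $1\leq i\leq p-1$. Hence
\begin{equation}\label{split}
\begin{gathered}
T^\infty(\xi)=T^\infty(\xi^\circ)+T',\qquad V_0^\infty(\xi)=V_0^\infty(\xi^\circ)+V_0',\\
V_i^\infty(\xi)=V_i^\infty(\xi^\circ)+\hbar^{-1}V_{i-1}'\qquad(1\leq i\leq p-1).
\end{gathered}
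\end{equation}
For $r\geq1$ we have $\eta^{a,r}=(\zeta^a_{r-1+(p-1)k})_{k\in\Z}$ and $t_r=t'_{r-1}$. So $S^{(r)}$ is the primed character of the chart $r-1$. Also $e_i^{(r)}$ is $\hbar$ times the primed $e_{i-1}^{(r-1)}$ for $i\geq1$. It follows that replacing $V',T'$ in the right hand sides of \eqref{split} by their resolved versions produces exactly $T^\res(\xi)$ and $V_i^\res(\xi)$. Part (1) now follows from the induction hypothesis and the properties of $V^{(m)}$ and $T^{(m)}$ shown above.

For part (2), fix $\eta=(\eta^a)$ in \eqref{one step}. By \eqref{split}, the condition $\xi\in\M_v$ is either impossible or says that $\zeta\in\M'_{v'}$ for some $v'$. The sum over $\zeta$ is then $\varphi(V^\infty(\xi^\circ))\Exp T^\infty(\xi^\circ)$ times the primed orbifold sum with
$$\varphi_0'(x)=\varphi_0(x)\varphi_1(x/\hbar),\qquad \varphi_{i-1}'(x)=\varphi_i(x/\hbar)\quad(i\geq2).$$
Its widths and, by \eqref{limit S}, its sector are
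$$d'=(d_0+d_1,d_2,\dots,d_{p-1}),\qquad c'=(c_0+c_1,c_2,\dots,c_{p-1}).$$
The condition \eqref{window} for $d',c'$ and $M\delta'+\alpha'_{r+1}+\dots+\alpha'_s$ is the same as the one for $d,c$ and $M\delta+\alpha_{r+2}+\dots+\alpha_{s+1}$. So by induction we can replace the primed orbifold sum with the resolved one. This turns \eqref{one step} into $Z_v^\res$, and the theorem is proved.

\subsection{Proof of Proposition \ref{sharp prop}}\label{sharp sec}
For $N=1$ the sector determines the fluxes. The lowest order in $z$ comes from the single $\xi$ for which all $\eta^r$ are vacua. Iterating \eqref{isom eq} with $l=0$ gives $T^\res(\xi)=E_n=0$. Then $T(V(\xi))$ is effective of rank zero, so it vanishes too. The lowest coefficients are thus $\varphi(V_0(\xi))$ and $\varphi(V_0^\res(\xi))$.

By \eqref{wall}, the wall $\beta=M\delta+\alpha$ multiplies $\det V_0$ by $\hbar^{-M|D|}$. By \eqref{rank A}, $|D|\geq-c\cdot\beta$. The induction passes through all such $\beta$. If $c\cdot\alpha\leq-2$, then $|D|\geq1$ for $\beta=\delta+\alpha$, and so $\det V_0^\res(\xi)\neq\det V_0(\xi)$. Hence the lowest coefficients differ for $\varphi(x)=x$, and therefore for generic $\varphi$.

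This settles the case of part (2). The proof of Theorem \ref{2N thm} shows that the identity (3) for $c$ is equivalent to the identity (2) for $\tilde c$ and the substituted parameters, which settles the other case.

\section{Appendix: Proof of Proposition \ref{dual prop}}\label{app dual sec}
We return to the notation of Section \ref{plane sec}. The coefficients of both sides are rational functions. So we may take $q_1,q_2,u_a$ positive, with logarithms linearly independent over $\mathbb Q$, and such that $q_1,q_2<1$ and $\hbar s_0<u_a<s_0$ for some $s_0$. The possible boxes $u_aq_1^iq_2^j$, $i,j\geq0$, are then distinct points of $(0,s_0)$ which accumulate only at $0$.

\subsection{The integral}
Set $w(\lambda)=\varphi(V_\lambda)\Exp\mathcal T(V_\lambda)$ and
\begin{align*}
F_\lambda(x)&=\varphi(x)\Exp\big(S(V_\lambda)/x+\hbar xS(V_\lambda)^*\big),\\
\Delta_k&=\Big(\frac{1-\hbar}{P}\Big)^k\prod_{1\leq i\neq l\leq k}\frac{(1-x_i/x_l)(1-\hbar x_i/x_l)}{(1-q_1x_i/x_l)(1-q_2x_i/x_l)},\\
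J_k(\lambda,s)&=\frac1{k!}\oint_{|x_i|=s}\Delta_k\prod_{i=1}^kF_\lambda(x_i)\frac{dx_i}{2\pi\sqrt{-1}\,x_i}.
\end{align*}
For $0<s\leq s_0$ different from all possible boxes, let
$$J(s)=\sum_{\lambda}\sum_{k\geq0}z^{|\lambda|+k}\,w(\lambda)J_k(\lambda,s),$$
where $\lambda$ runs over the tuples all of whose boxes exceed $s$. We claim that $J(s)$ does not depend on $s$.

The poles of $F_\lambda$ in $\C^\times$ are among the points $b$ and $b/\hbar$, where $b$ is an addable box. For $\lambda$ in the sum we have $b/\hbar>s$. Indeed, either $b=u_a$, or $b$ is $q_1$ or $q_2$ times a box of $\lambda$. Since $\Delta_k$ is homogeneous, $J(s)$ can change only when $s$ passes a possible box $b$.

Take $s_-<b<s_+$ so close that $\Delta_k$ is holomorphic for $s_-\leq|x_i|\leq s_+$. If $b$ is not addable to $\lambda$, then $J_k(\lambda,s_+)=J_k(\lambda,s_-)$. If it is addable, then each integral over $|x_i|=s_+$ is the integral over $|x_i|=s_-$ plus the residue at the simple pole $x_i=b$. Terms with two residues vanish, because $\Delta_k$ vanishes at $x_i=x_l$. By \eqref{T add} and $S(V_{\lambda+b})=S(V_\lambda)-Pb$,
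\begin{gather*}
w(\lambda)\,\frac{1-\hbar}{P}\Res_{x=b}F_\lambda(x)\frac{dx}{x}=w(\lambda+b),\\
F_\lambda(x)\Exp(-Pb/x-Px/b)=F_{\lambda+b}(x).
\end{gather*}
Therefore
$$w(\lambda)J_k(\lambda,s_+)=w(\lambda)J_k(\lambda,s_-)+w(\lambda+b)J_{k-1}(\lambda+b,s_-).$$
The tuples which occur in $J(s_-)$ but not in $J(s_+)$ have $b$ as their smallest box, so they are exactly these $\lambda+b$. This proves the claim.

We have $\rk S(V_\lambda)=N$ and $\det S(V_\lambda)=\det W$, so $F_\lambda(0)=\kappa_0$ for all $\lambda$. Letting $s\to0$ in each order in $z$, we get
$$J(s_0)=Z(u;q_1,q_2;\varphi\,|z)\,C(\kappa_0z),$$
where
$$C(z)=\sum_{k\geq 0}\frac{z^k}{k!}\oint_{|x_i|=1}\Delta_k\prod_i\frac{dx_i}{2\pi\sqrt{-1}\,x_i}$$
depends only on $q_1,q_2$.

Only $\lambda=\emptyset$ occurs in $J(s_0)$. The change of variables $x_i\mapsto\hbar^{-1}x_i^{-1}$ turns $J(s_0)$ into the same integral for $u^{-1}$, $\tilde\varphi$ and the radius $\hbar^{-1}s_0^{-1}$. These data satisfy our assumptions, and their $\kappa_0$ is our $\kappa_\infty$. Hence
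\begin{align}\label{two C}
Z(u;q_1,q_2;\varphi\,|z)\,C(\kappa_0z)=Z(u^{-1};q_1,q_2;\tilde\varphi\,|z)\,C(\kappa_\infty z).
\end{align}

\subsection{The series $C(z)$}
Apply \eqref{two C} with $N=1$ and $\varphi(x)=(1-q_2u/x)(1-\hbar x/u)$. Then $\kappa_0=q_2$ and $\kappa_\infty=1$. Since $\tilde\varphi(u^{-1})=0$, the Nekrasov function on the right equals $1$.

On the left $\varphi(q_2u)=0$, so only $V=u(1+q_1+\dots+q_1^{k-1})$ contribute. For them
$$\mathcal T(V)-q_2uV^*-\hbar V/u=(1-q_2)(q_1+\dots+q_1^k).$$
By the $q$-binomial theorem,
$$\frac{C(z)}{C(q_2z)}=\sum_{k\geq0}\frac{(\hbar;q_1)_k}{(q_1;q_1)_k}z^k=\exp\sum_{k\geq1}\frac{z^k}{k}\,\frac{1-\hbar^k}{1-q_1^k}.$$
As $C(0)=1$, this gives
$$C(z)=\exp\sum_{k\geq1}\frac{z^k}{k}\,\frac{1-\hbar^k}{(1-q_1^k)(1-q_2^k)}.$$
Substituting into \eqref{two C}, we obtain Proposition \ref{dual prop}.

\end{document}
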